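# Metric entropy of G/H for an arbitrary closed subgroup

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a compact connected Lie group with a bi-invariant Finsler metric, and let $H$ be any closed subgroup. We determine the covering numbers of $G/H$ at every scale, up to a factor $C^{\dim G/H}$ with $C$ an absolute constant. For $U(n)$ and $SO(n)$ with any unitarily invariant norm, the answer is an explicit formula in the diameter and the successive minima of one lattice. This removes the hypotheses from Szarek's estimates. It also shows that the law $N(G/H,\varepsilon)\approx(\operatorname{diam}/\varepsilon)^{\dim G/H}$ holds for every $H$ down to relative scale $e^{-n}$, and it characterizes when that law holds at all scales.

## 1. Introduction

Let $G$ be a compact connected Lie group with Lie algebra $\mathfrak g$. Let $H$ be a closed, possibly disconnected, subgroup with Lie algebra $\mathfrak h$. Put $M=G/H$, and assume $d=\dim M\ge1$.

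An $\operatorname{Ad}$-invariant norm $\|\cdot\|$ on $\mathfrak g$, with unit ball $B$, defines a bi-invariant length metric $\rho$ on $G$ and a quotient metric on $M$. Let $D$ be the diameter of $M$, and let $N(M,\varepsilon)$ be the least number of closed $\varepsilon$-balls covering $M$. For unitarily invariant norms on $U(n)$ or $SO(n)$, using $\|u-v\|$ instead of $\rho(u,v)$ changes distances by a factor at most $\pi/2$.

The letters $c,C$ denote positive **absolute** constants. We write $X\lesssim Y$ if $X\le C^dY$, and $X\approx Y$ if $X\lesssim Y\lesssim X$.

### Previous results

Szarek [S1] proved
$$N(M,\varepsilon)\approx (D/\varepsilon)^d\qquad(0<\varepsilon\le D)\tag{1}$$
for $U(n)$, $SO(n)$ and Grassmannians; see also Pajor [Pa]. Later work on particular spaces includes upper bounds for Stiefel manifolds [HPV] and explicit constants for $U(n)$ [BL].

For general connected subgroups of $U(n)$ or $SO(n)$, the best two-sided estimates I know are those of [S2]. They are stated for the operator norm and involve two parameters:

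- $\kappa$, the norm of the orthogonal projection $\mathfrak g\to\mathfrak h^\perp$;
- $\theta$, the distance from $I$ to $H\setminus\exp\{h\in\mathfrak h:\|h\|_\infty<\pi\}$, taken to be $\pi$ if that set is empty.

Theorem 8 of [S2] gives $N(M,\varepsilon)\le(CD/\varepsilon)^d$ when $\kappa=1$, and $N(M,\varepsilon)\ge(c(\kappa)\theta/\varepsilon)^d$ for $\varepsilon\le\theta/4$. Theorem 11 gives (1) under an extra structural hypothesis on $H$, with constants depending on $\min(\theta,D,1/\kappa)$. The cases of large $\kappa$ and of $\theta<\varepsilon<D$ are left open there, and the completely general problem is described as "in all likelihood, hopeless".

The upper bound in (1) can also be deduced in general from the curvature results of Xu and Deng [XD] and Shen's volume comparison theorem [Sh]. The lower bound in (1) is false in general. The contribution of this paper is a matching pair of bounds valid in every case.

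### Results

Fix an invariant inner product on $\mathfrak g$. It determines a Riemannian volume on $M$ and a Lebesgue measure on $V=\mathfrak g/\mathfrak h\cong\mathfrak h^\perp$. Let $Q:\mathfrak g\to V$ be the quotient map. Let $|x|$ be the Euclidean operator norm of $\operatorname{ad}x$, which equals its spectral radius. Define
$$\Gamma=\text{the additive group generated by }\{x\in\mathfrak g:\ |x|\le\tfrac12,\ e^x\in H\},\qquad \Lambda=Q\Gamma .$$
Lemma 2 shows that $\Lambda$ is a discrete subgroup of $V$. Let $r\ge0$ be its rank.

**Theorem A.** *Let $G=U(n)$ with $n\ge2$, or $G=SO(n)$ with $n\ge3$, equipped with any unitarily invariant norm. Let $H$ be any closed subgroup not containing $[G,G]$. Let $\lambda_1\le\dots\le\lambda_r$ be the successive minima of $\Lambda$ for the quotient of the operator norm. Then, for $0<\varepsilon\le D$,*
$$N(M,\varepsilon)\approx\Big(\frac D\varepsilon\Big)^d\prod_{j=1}^r\max\Big(\lambda_j,\frac\varepsilon D\Big).$$
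*Moreover $r\le48d/n$, all $\lambda_j\le2\pi$, and $c\|P_m\|\le D\le C\|P_m\|$, where $P_m$ is an orthogonal projection of rank $m=\lceil d/n\rceil$.*

In the excluded case $M$ is a circle and $N(M,\varepsilon)=\lceil D/\varepsilon\rceil$. The formula depends on the norm only through $D$, and $\kappa$ does not appear.

**Corollary B.** *In the setting of Theorem A:*

1. *For every $H$, estimate (1) holds for $e^{-n}D\le\varepsilon\le D$.*
2. *Estimate (1) holds at all scales if $H$ is connected and semisimple, or if $\theta\ge e^{-n}$.*
3. *A family of quotients satisfies (1) at all scales with uniform constants if and only if $(\lambda_1\cdots\lambda_r)^{1/d}$ is bounded away from $0$ on the family.*
4. *The threshold $e^{-n}$ in part 1 cannot be replaced by $e^{-n\omega_n}$ for any $\omega_n\to\infty$, even for connected $H$.*

For the general statement, put $K=\{x\in\mathfrak g:|x|\le1\}$. For a closed set $A\subset\mathfrak g$, let $w(A)$ be the volume of its image in the flat cylinder $\mathfrak g/\Gamma=V/\Lambda$.

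**Theorem C.** *Let $G$ be any compact connected Lie group, $H$ any closed subgroup of codimension $d\ge1$, and $\|\cdot\|$ any invariant norm. For $\varepsilon>0$ put $A_\varepsilon=\varepsilon B\cap2\pi K$ and $t=\max_{x\in A_\varepsilon}|x|\le2\pi$. Then*
$$\frac{\operatorname{vol}M}{w(A_\varepsilon)}\le N(M,\varepsilon)\le Cd\log(2d)\,e^{12td}\,\frac{\operatorname{vol}M}{w(A_\varepsilon)}.\tag{2}$$
*Consequently*
$$N(M,\varepsilon)\approx\frac{w(K)}{w(K\cap\varepsilon B)},$$
*and $N(M,\varepsilon)\le(CD/\varepsilon)^d$ for $\varepsilon\le D$.*

For the operator norm on a subgroup of $U(n)$ we have $t\le2\varepsilon$. In that case (2) determines $N(M,\varepsilon)^{1/d}$ up to a factor $1+O(\varepsilon+d^{-1}\log 2d)$, uniformly in $G$ and $H$.

The proof compares balls in $M$ with balls in $V/\Lambda$. As in [S2] we use the exponential map, but we replace the linear complement $\mathfrak h^\perp$ by norm-minimizing lifts, a possibility raised in [S2, §5]. We estimate Jacobians instead of Lipschitz constants, which eliminates $\kappa$. The lattice $\Lambda$ accounts for the failure of injectivity, which eliminates $\theta$.

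## 2. Preliminaries

An *invariant body* is the unit ball of an invariant norm. Call the norm and the body *regular* if $L=\frac12\|\cdot\|^2$ is smooth away from $0$ and has positive definite Hessian $\langle\cdot,\cdot\rangle_y$ at every $y\neq0$. Every invariant norm is a limit of regular ones, uniformly on the unit sphere. Indeed, with $B^\circ$ the polar body, take the square root of
$$\Big(\int_{B^\circ}\langle x,u\rangle^{2k}\,du\Big)^{1/k}+\frac{\langle x,x\rangle}{k},\qquad k\to\infty .$$

For a regular norm, invariance gives $dL_y([y,x])=0$. Also $\operatorname{Ad}(e^{sy})$ fixes $y$ and preserves $L$, so $\operatorname{ad}y$ is skew for $\langle\cdot,\cdot\rangle_y$.

Put $f(z)=(1-e^{-z})/z$. The left-trivialized differential of $\exp$ at $y$ is
$$f(\operatorname{ad}y)=\int_0^1e^{-s\operatorname{ad}y}\,ds.$$
It is a contraction for every invariant norm, and also for $\langle\cdot,\cdot\rangle_y$. Since $\operatorname{Re}f(i\tau)=\sin\tau/\tau$,
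$$\langle f(\operatorname{ad}y)u,u\rangle_y\ge\frac{\sin t}{t}\langle u,u\rangle_y\qquad(|y|\le t<\pi).\tag{3}$$

The next lemma collects basic facts. Parts (a) and (c) are variants of [S2, Proposition 6 and Lemma 5].

**Lemma 1.** *For every invariant norm:*

- (a) $\rho(1,g)=\min\{\|x\|:e^x=g\}$;
- (b) $\rho(e^x,e^y)\le\|x-y\|$;
- (c) $\rho(e^x,e^ye^{x-y})\le\frac12|y|\,\|x\|$;
- (d) $\exp B=\exp(B\cap2\pi K)$.

*Proof.* (a) By approximation and compactness, assume the norm is regular. The Finsler Hopf–Rinow theorem gives a smooth minimizing geodesic $g(s)$ from $1$ to $g\ne1$. It is critical for $\int L(\xi)\,ds$, where $\xi=g^{-1}g'$. Variations of $\xi$ have the form $\eta'+[\xi,\eta]$, with $\eta$ vanishing at the endpoints. Since $dL_\xi([\xi,\eta])=0$, the functional $dL_\xi$ is constant in $s$. By strict convexity, $\xi$ is constant.

(b) The differential of $\exp$ is a contraction.

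(c) The curve $e^{-sx}e^{sy}e^{s(x-y)}$ has speed
$$\|\operatorname{Ad}(e^{sy})(x-y)-(x-y)\|\le s\|[y,x]\|.$$
So it suffices to prove $\|[y,x]\|\le|y|\,\|x\|$. For a functional $\ell$ of norm one, $\ell(e^{s\operatorname{ad}y}x)$ is a trigonometric sum in $s$. It is bounded by $\|x\|$ and has frequencies in $[-|y|,|y|]$. Bernstein's inequality bounds its derivative at $0$ by $|y|\,\|x\|$.

(d) Among the logarithms in $B$ of a given element, choose $x$ of least Euclidean length. Place $x$ in a Cartan subalgebra, so that the nonzero eigenvalues of $\operatorname{ad}x$ are of the form $i\alpha(x)$ with $\alpha$ a root. The coroots satisfy $e^{2\pi\alpha^\vee}=1$. If $\alpha(x)>2\pi$, then $x-2\pi\alpha^\vee$ lies strictly between $x$ and its Weyl reflection $x-\alpha(x)\alpha^\vee$. It is then a shorter logarithm in $B$, a contradiction. ∎

For an invariant body $A$, put
$$v(A)=\operatorname{vol}\{e^xH:x\in A\}.$$
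By Lemma 1(a), every $\varepsilon$-ball in $M$ has volume $v(\varepsilon B)$.

**A local product.** The universal cover of $G$ is $\tilde G=\mathbb R^k\times G'$, with $G'$ compact semisimple. Its exponential map is a local diffeomorphism on $U=\{|x|<\pi\}$. It is also injective there: equal exponentials force $\operatorname{ad}x=\operatorname{ad}y$, and the central components must agree.

Apply Lemma 1(a) to $G'$ with the norm $|\cdot|$. If $|x|+|y|<\pi$, we obtain a unique $x*y\in U$ with $e^{x*y}=e^xe^y$ in $\tilde G$, and
$$|x*y|\le|x|+|y|.$$
The curve $z(s)=x*(sy)$ solves $z'=f(\operatorname{ad}z)^{-1}y$. The power series of $1/f$ has constant term $1$ and radius of convergence $2\pi$. Hence, for any subalgebra $\mathfrak k$,
$$x,y\in\mathfrak k\ \Longrightarrow\ x*y\in x+y+[\mathfrak k,\mathfrak k].\tag{4}$$

## 3. The lattice

The next proof adapts Frobenius's argument for Jordan's theorem. For discrete subgroups, that argument was applied to the adjoint representation in [FKL].

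**Lemma 2.** *We have $\Gamma=\mathfrak h+\Gamma_0$, where $\Gamma_0$ is an additive group whose elements commute with each other and with $\mathfrak h$, and $\exp\Gamma_0\subset H$. Consequently $\exp\Gamma\subset H$, the group $\Lambda$ is discrete, and $\mathfrak k=\operatorname{span}\Gamma$ satisfies $[\mathfrak k,\mathfrak k]\subset\mathfrak h$.*

*Proof.* Let $S=\{x:|x|\le\frac12,\ e^x\in H\}$ and $S_0=\{u\in S:[u,\mathfrak h]=0\}$. Let $\Gamma_0$ be the group generated by $S_0$, and let $H^0$ be the identity component of $H$. Clearly $\mathfrak h\subset\Gamma$.

Take $x\in S$. Since $|x|<\pi$, the operator $\operatorname{ad}x$ is a polynomial in $\operatorname{Ad}e^x$, so it preserves $\mathfrak h$. Thus $\operatorname{Ad}(H^0)x\subset x+\mathfrak h$. The average $u=\int_{H^0}\operatorname{Ad}(h)x\,dh$ lies in $x+\mathfrak h$, commutes with $\mathfrak h$, and satisfies $|u|\le\frac12$. Also $e^u=e^xe^{u-x}\in H$. Hence $u\in S_0$, and $\Gamma=\mathfrak h+\Gamma_0$.

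It remains to show that any $u,u'\in S_0$ commute. Consider the unitaries $a=\operatorname{Ad}e^u$ and $b_0=\operatorname{Ad}e^{u'}$ on $\mathfrak g_{\mathbb C}$. Both are within $2\sin\frac14<\frac12$ of $I$ in operator norm. Put $b_{j+1}=ab_ja^{-1}b_j^{-1}$. Then
$$\|b_{j+1}-I\|_\infty\le2\|a-I\|_\infty\|b_j-I\|_\infty .$$
So every $b_j$ is at distance less than $\frac12$ from $I$, and $b_j\to I$. For large $j$, the element $b_j$ lies in the open subgroup $\operatorname{Ad}H^0$ of $\operatorname{Ad}H$, and therefore commutes with $a$.

Suppose $a$ commutes with $b_{j+1}$. Then it commutes with $b_jab_j^{-1}$. For each spectral projection $P$ of $a$, the orthogonal projections $P$ and $b_jPb_j^{-1}$ commute and are at distance less than $1$, so they are equal. Thus $a$ commutes with $b_j$.

By descending induction, $a$ commutes with $b_0$. Taking logarithms shows that $[u,u']$ is central. It also lies in $[\mathfrak g,\mathfrak g]$, so it is zero. This gives the commutation statements and $\exp\Gamma\subset H$.

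Finally, $\Lambda$ is identified with $\Gamma\cap\mathfrak h^\perp$. Since $H$ is closed, every sufficiently small $x$ with $e^x\in H$ belongs to $\mathfrak h$. Hence $\Lambda$ is discrete. ∎

The set function $w$ is monotone, subadditive and translation invariant, and $w(A)$ depends only on $QA$.

For a regular body $A$, give $V$ the norm with unit ball $QA$, and consider the Dirichlet domain
$$\Omega=\{u\in V:\|u\|\le\|u-\lambda\|\text{ for all }\lambda\in\Lambda\}.$$
The square of this norm is strictly convex. So for $\lambda\ne0$ the bisector $\{\|u\|=\|u-\lambda\|\}$ meets each line parallel to $\lambda$ at most once, and has measure zero. It follows that
$$w(sA)=\operatorname{vol}(\Omega\cap sQA)\qquad(s>0).\tag{5}$$
By the triangle inequality, $\Omega$ is star-shaped about $0$. Therefore
$$w(sA)\ge s^dw(A)\qquad(0<s\le1).\tag{6}$$
By approximation, (6) holds for all invariant bodies. By exhaustion it also holds for multiples of $K$.

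## 4. Comparison with the flat cylinder

**Proposition 3.** *If $A$ is an invariant body and $|x|\le t$ on $A$, then*
$$e^{-12td}w(A)\le v(A)\le w(A).$$

*Proof.* By (6) and approximation, assume that $A$ is regular. In this proof $\|\cdot\|$ and $\rho$ refer to the norm with unit ball $A$.

**Step 1: a map and its Jacobian.** Let $\mathfrak k$ be either $\mathfrak h$ or $\operatorname{span}\Gamma$. In both cases $[\mathfrak k,\mathfrak k]\subset\mathfrak h\subset\mathfrak k$. For $x\in\mathfrak g$, let $y=\sigma(x)$ be the point of least norm in $x+\mathfrak k$. It is characterized by $dL_y|_{\mathfrak k}=0$. Put $k=x-y\in\mathfrak k$ and
$$\Phi_{\mathfrak k}(x)=e^ye^kH .$$
By Lemma 2, $\Phi_{\mathfrak k}$ descends to $V$. When $\mathfrak k=\operatorname{span}\Gamma$, it descends to $V/\Lambda$.

We claim that, off a closed null set, $\Phi_{\mathfrak k}:V\to M$ is smooth and its absolute Jacobian $J$ satisfies
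$$J\le1,\qquad\text{and}\qquad J\ge\Big(\frac{\sin t}t\Big)^d\ \text{ if }|y|\le t<\pi.\tag{7}$$

If $\mathfrak k=\mathfrak g$, then $y=0$ and $f(\operatorname{ad}x)$ induces the identity on $V$, so $J=1$.

Otherwise take $x\notin\mathfrak k$. The implicit function theorem shows that $\sigma$ is smooth near $x$. Differentiating $dL_y|_{\mathfrak k}=0$ shows that $d\sigma_x=P$, the projection along $\mathfrak k$ onto the $\langle\cdot,\cdot\rangle_y$-orthogonal complement $W$ of $\mathfrak k$. The left-trivialized derivative of $e^ye^k$ is
$$T\xi=\operatorname{Ad}(e^{-k})f(\operatorname{ad}y)P\xi+f(\operatorname{ad}k)(\xi-P\xi).$$
The Jacobian $J$ is the absolute determinant of the map induced by $T$ on $\mathfrak g/\mathfrak h$.

The map $T$ preserves $\mathfrak k$ and induces the identity on $\mathfrak k/\mathfrak h$. On $\mathfrak g/\mathfrak k$, the map $\operatorname{Ad}(e^{-k})$ has determinant $1$. Hence
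$$J=\big|\det\big(Pf(\operatorname{ad}y)|_W\big)\big|.$$
We may compute this determinant using the inner product $\langle\cdot,\cdot\rangle_y$. All singular values are then at most $1$. By (3), they are at least $\sin t/t$ when $|y|\le t<\pi$. This proves (7).

**Step 2: the upper bound.** Given a point of $\{e^xH:x\in A\}$, write it as $e^yH$ with $\|y\|$ minimal. For $\gamma\in\Gamma$ we have $e^\gamma\in H$, so Lemma 1(a),(b) give
$$\|y\|=\operatorname{dist}(e^y,H)\le\rho(e^y,e^\gamma)\le\|y-\gamma\|.$$
Thus $Qy\in\Omega\cap QA$ and $e^yH=\Phi_{\mathfrak h}(y)$. By the area formula, (7) and (5), $v(A)\le w(A)$.

**Step 3: injectivity.** Assume $t\le1/12$, and let $\mathfrak k=\operatorname{span}\Gamma$. We show that
$$x,x'\in A,\quad\Phi_{\mathfrak k}(x)=\Phi_{\mathfrak k}(x')\quad\Longrightarrow\quad x'-x\in\Gamma.$$
The argument uses convexity of the distance along one-parameter cosets, an idea developed for unitary groups in [ALR, LM, La].

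Write $x=y+k$ and $x'=y'+k'$ as in Step 1. Then $y,y'\in A$, so $|y|,|y'|\le t$ and $|k|,|k'|\le2t$. The element
$$\gamma=(-k)*(-y)*y'*k'$$
satisfies $|\gamma|\le6t\le\frac12$ and $e^\gamma\in H$. Hence $\gamma\in\Gamma\subset\mathfrak k$. By (4),
$$p:=(-y)*y'=k*\gamma*(-k')\in k+\gamma-k'+\mathfrak h\subset\mathfrak k.\tag{8}$$

Suppose $p\ne0$. The curve $z(s)=y*(sp)$, $0\le s\le1$, joins $y$ to $y'$. It satisfies $|z(s)|\le3t$ and vanishes at most once. The continuous function $\psi(s)=dL_{z(s)}(p)$ vanishes at $s=0$ and $s=1$, because $p\in\mathfrak k$ and $y,y'$ are minimizers. But wherever $z(s)\ne0$, (3) gives
$$\psi'(s)=\langle f(\operatorname{ad}z)^{-1}p,\,p\rangle_z>0.$$
This is a contradiction. So $p=0$ and $y=y'$, and (8) gives $x'-x=k'-k\in\Gamma$.

**Step 4: the lower bound.** Continue with $t\le1/12$. For $x\in A$, Lemma 1(c) gives $\rho(1,e^ye^{x-y})\le1+t/2$. So $\Phi_{\mathfrak k}$ maps the image of $A$ in $V/\Lambda$ injectively into a ball of radius $1+t/2$. By (7),
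$$v\big((1+t/2)A\big)\ge(\sin t/t)^d\,w(A).$$
Apply this to $A/(1+t/2)$ and use (6):
$$v(A)\ge\Big(\frac{\sin t}{t(1+t/2)}\Big)^dw(A)\ge e^{-td}w(A).$$
If $t>1/12$, apply the last inequality to $A/(12t)$. By (6) and $\log(12t)\le12t-1$,
$$v(A)\ge e^{-d/12}(12t)^{-d}w(A)\ge e^{-12td}w(A).\qquad∎$$

## 5. Proof of Theorem C

Write $A=A_\varepsilon$. By Lemma 1(a),(d), the $\varepsilon$-balls of $M$ are exactly the unit balls for the metric defined by $A$. Each has volume $v(A)\le w(A)$. This proves the lower bound in (2).

For the upper bound we use Rogers's random covering argument [Ro], in the metric defined by $A$. Put $\eta=1/(2d)$, and let $Y\subset M$ be a maximal set with mutual distances greater than $\eta$. Put $p=v((1-\eta)A)/\operatorname{vol}M$. The balls of radius $\eta/2$ about $Y$ are disjoint. So Proposition 3 and (6) give
$$p\ge\frac{e^{-12td}\,w(A)}{2\operatorname{vol}M},\qquad p\cdot\#Y\le\frac{v(A)}{v(\eta A/2)}\le e^{24\pi d}(4d)^d=:\Delta.$$

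Choose $\lceil p^{-1}\log\Delta\rceil$ independent uniform centres. The expected number of points of $Y$ farther than $1-\eta$ from all of them is at most $\#Y/\Delta\le1/p$. Add these points as further centres. For some outcome we obtain at most $(2+\log\Delta)/p$ centres, and their unit balls cover $M$. This proves (2).

Since $v(\varepsilon B)=v(A_\varepsilon)\approx w(A_\varepsilon)$, we also have
$$N(M,\varepsilon)\approx\operatorname{vol}M/v(\varepsilon B).\tag{9}$$

For $R\ge D$ we have $\operatorname{vol}M=v(A_R)\approx w(A_R)$. Letting $R\to\infty$ gives $\operatorname{vol}M\approx w(2\pi K)\approx w(K)$. The inclusions
$$K\cap\varepsilon B\subset A_\varepsilon\subset2\pi(K\cap\varepsilon B)$$
and (6) now give the second formula of the theorem.

Finally, for $\varepsilon\le D$ we have $(\varepsilon/D)A_D\subset A_\varepsilon$. Hence $w(A_\varepsilon)\ge(\varepsilon/D)^d\operatorname{vol}M$, and (2) gives $N(M,\varepsilon)\le(CD/\varepsilon)^d$. ∎

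## 6. Proof of Theorem A

Use the inner product $\operatorname{Re}\operatorname{tr}(x^*y)$. Let $B_\infty$ be the operator-norm unit ball of $\mathfrak g$. Then $B_\infty\subset2K$ and $\exp(\pi B_\infty)=G$. Put
$$m=\lceil d/n\rceil\le n,\qquad\varphi=\|P_m\|,\qquad F(s)=s^{-d}\prod_{j=1}^r\max(\lambda_j,s).$$

### 6.1. A rank bound

The following lemma makes a classification of subgroups unnecessary.

**Lemma 4.** *For each $\xi\in\mathfrak h^\perp$ there is a scalar $\zeta$ with $\operatorname{rank}(\xi-\zeta I)\le24d/n$. Moreover,*
$$n\le24d,\qquad r\le\min(n,48d/n),\qquad d-r\ge d/96.$$

*Proof.* The alternating form $\langle\xi,[x,y]\rangle$ vanishes on $\mathfrak h\times\mathfrak h$, so its rank is at most $2d$. Its kernel is the centralizer of $\xi$, which therefore has codimension at most $2d$.

In $\mathfrak u(n)$, if the eigenvalues of $\xi$ have multiplicities $n_i$, this codimension is
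$$n^2-\sum n_i^2\ge n(n-\max n_i).$$
In $\mathfrak{so}(n)$, let $q=\operatorname{rank}\xi$. The centralizer is $\mathfrak{so}(n-q)\oplus\bigoplus\mathfrak u(n_i)$ with $\sum n_i=q/2$. Its codimension is at least
$$\frac{q(2n-q-1)}2-\frac{q^2}4\ge\frac{q(n-2)}4\ge\frac{qn}{12}.$$
This proves the rank bound. Since $[\mathfrak g,\mathfrak g]\not\subset\mathfrak h$, some $\xi\in\mathfrak h^\perp$ is not scalar. Hence $n\le24d$.

Let $\mathfrak k=\operatorname{span}\Gamma$. By Lemma 2, $\mathfrak h$ is an ideal of $\mathfrak k$ containing $[\mathfrak k,\mathfrak k]$. So $\mathfrak k\cap\mathfrak h^\perp$ is an abelian ideal of dimension $r$. It has at least $r$ joint eigenspaces, so a generic element of it has at least $r$ distinct eigenvalues. Thus $r\le n$ and $r\le1+24d/n\le48d/n$.

Also $r<d$, since $\mathfrak k=\mathfrak g$ would imply $[\mathfrak g,\mathfrak g]\subset\mathfrak h$. If $n\ge96$, then $r\le d/2$. If $n<96$, then $d-r\ge d/(r+1)\ge d/96$. ∎

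### 6.2. Operator-norm balls

First we check that $\lambda_j\le2\pi$. In $\mathfrak{so}(n)$ with $n\ge3$ we have $\|x\|_\infty\le|x|$, so $\Gamma$ is generated by elements of operator norm at most $\frac12$. In $\mathfrak u(n)$, $|x|$ is the diameter of the spectrum of $x$, and $2\pi iI\in\Gamma$. Modulo $2\pi i\mathbb ZI$, each generator has operator norm at most $\pi+\frac14$. In both cases $\lambda_j\le2\pi$, and so $F(1)\approx1$.

Let $Z(s)=\#(\Lambda\cap sQB_\infty)$. A coset of $\Lambda$ meets $sQB_\infty$ in at most $Z(2s)$ points. If it meets $sQB_\infty$ at all, it meets $2sQB_\infty$ in at least $Z(s)$ points. Hence
$$\frac{\operatorname{vol}(sQB_\infty)}{Z(2s)}\le w(sB_\infty)\le\frac{\operatorname{vol}(2sQB_\infty)}{Z(s)}.$$

Henk's lattice point inequality [He, Theorem 1.5], which is trivial for $r\le1$, gives
$$Z(s)\le2^r\prod_{j=1}^r(1+2s/\lambda_j).$$
Conversely, choose independent $u_j\in\Lambda$ of norms $\lambda_j$. The sums $\sum k_ju_j$ with integers $0\le k_j\le s/(r\lambda_j)$ show that
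$$Z(s)\ge r^{-r}\prod_{j=1}^r\max(1,s/\lambda_j).$$
By Lemma 4, $r^r\le n^{48d/n}\le C^d$. Thus $Z(s)\approx\prod\max(1,s/\lambda_j)$, and
$$w(sB_\infty)\approx\operatorname{vol}(QB_\infty)\,\lambda_1\cdots\lambda_r/F(s).$$
Proposition 3 and (6) give $\operatorname{vol}M=v(\pi B_\infty)\approx w(B_\infty)$. Comparing with $s=1$, we conclude that
$$w(sB_\infty)\approx\operatorname{vol}M/F(s).\tag{10}$$

### 6.3. Other norms

Let $\|x\|_1$ be the trace norm, and let $\|x\|_{(m)}$ be the sum of the $m$ largest singular values. Put
$$E=\{x\in B_\infty:\|x\|_1\le m\},\qquad B_0=\{x\in B_\infty:\operatorname{tr}x=0\}.$$
Ky Fan's dominance theorem says that $\|x\|\le\|y\|$ whenever $\|x\|_{(k)}\le\|y\|_{(k)}$ for all $k$. Comparing with multiples of $P_m$ gives
$$E\subset\varphi B\subset\{x:\|x\|_{(m)}\le m\}.\tag{11}$$

**Lemma 5.**

- (a) *The body $\varphi B$ is covered by $C^d$ translates of $6B_\infty$.*
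- (b) *We have $QB_0\subset48\,QE$, and $QB_\infty$ is covered by $n$ translates of $97\,QE$.*

*Proof.* (a) We use a dyadic low-rank decomposition, as in [HPV]. Let $x\in\varphi B$. For each power of two $q\le m$, let $x_q$ be the part of the singular value decomposition of $x$ with indices in $[q,2q)$. By (11),
$$\operatorname{rank}x_q\le q,\qquad\|x_q\|_\infty\le m/q,\qquad\Big\|x-\sum_qx_q\Big\|_\infty\le1.$$
Write $x_q=(m/q)ab$, with complex contractions $a$ and $b$ of sizes $n\times q$ and $q\times n$. Each of these two unit balls has a $q^2/(2m^2)$-net of size at most $(5m^2/q^2)^{2nq}$. These nets approximate $x_q$ to within $q/m$.

The total error is at most $1+\sum_q q/m\le3$. The logarithm of the number of approximants is at most
$$\sum_q4nq\log(5m^2/q^2)\le Cnm\le25Cd,$$
because $nm\le d+n\le25d$. Moving the centres into $\mathfrak g$ at most doubles the radius.

(b) We compare support functions at $\xi\in\mathfrak h^\perp$. There is a partial isometry $u$ of rank $m$ with $\langle\xi,u\rangle=\|\xi\|_{(m)}$. The orthogonal projection onto $\mathfrak g$ contracts both $\|\cdot\|_\infty$ and $\|\cdot\|_1$. Hence $\max_{x\in E}\langle\xi,x\rangle\ge\|\xi\|_{(m)}$.

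Let $x\in B_0$. If $n\le25m$, then $\langle\xi,x\rangle\le\|\xi\|_1\le25\|\xi\|_{(m)}$.

If $n>25m$, Lemma 4 shows that all but at most $24m$ eigenvalues of $\xi$ equal some $\zeta$. This eigenvalue has multiplicity at least $m$, so $m|\zeta|\le\|\xi\|_{(m)}$. Since $x$ is traceless,
$$\langle\xi,x\rangle\le\|\xi-\zeta I\|_1\le24\|\xi\|_{(m)}+24m|\zeta|\le48\|\xi\|_{(m)}.$$
Thus $QB_0\subset48\,QE$.

For $SO(n)$ we have $B_\infty=B_0$. For $U(n)$ we have $B_\infty\subset2B_0+[-iI,iI]$. This segment is covered by $n$ translates of $E$, because $iI/n\in E$. ∎

Let $0<s\le1$. Proposition 3, Lemma 5(a) and (6) give
$$v(s\varphi B)\le w(s\varphi B)\lesssim w(sB_\infty).$$
Conversely, $sE\subset s\varphi B\cap2K$. So Proposition 3, Lemma 5(b) and (6) give
$$v(s\varphi B)\ge v(sE)\gtrsim w(sE)\ge n^{-1}97^{-d}\,w(sB_\infty).$$
Since $n\le24d$, we have $v(s\varphi B)\approx w(sB_\infty)$. By (9) and (10),
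$$N(M,s\varphi)\approx F(s)\qquad(0<s\le1).\tag{12}$$

### 6.4. The diameter

Lemma 4 gives $F(s)\ge s^{-(d-r)}\ge s^{-d/96}$ for $s\le1$. By (12), $N(M,c\varphi)>1$ for a small absolute constant $c$. Hence $D>c\varphi$.

Every element of $[G,G]$ is $e^x$ with $x\in2\pi B_0$; for $SU(n)$ this follows from Lemma 1(d). By Lemma 5(b) and (11), some $h\in\mathfrak h$ satisfies $\|x-h\|\le96\pi\varphi$. By Lemma 1(b), $\operatorname{dist}(e^x,H)\le96\pi\varphi$. Every element of $U(n)$ is within $\pi\|P_1\|\le\pi\varphi$ of $SU(n)$. Hence $D\le97\pi\varphi$.

Changing $s$ by a bounded factor changes $F(s)$ by a factor at most $C^d$. So (12) gives $N(M,\varepsilon)\approx F(\varepsilon/D)$ for $\varepsilon\le\min(\varphi,D)$. If $\varphi<\varepsilon\le D$, then $1\le N(M,\varepsilon)\le N(M,\varphi)\approx1$, and also $F(\varepsilon/D)\approx1$. This proves Theorem A. ∎

## 7. Proof of Corollary B

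Let $\Pi=\prod_j\max(\lambda_j,\varepsilon/D)$. Always $\Pi\le(2\pi)^d$. If every factor is at least $e^{-n}$, then $\Pi\ge e^{-nr}\ge e^{-48d}$. This proves part 1. It also reduces part 2 to showing that $\|\gamma\|_\infty\ge e^{-n}$ for all $\gamma\in\Gamma\setminus\mathfrak h$.

Let $\gamma\in\Gamma\setminus\mathfrak h$. If $\|\gamma\|_\infty<\pi$, uniqueness of the principal logarithm shows that $e^\gamma$ lies in the set defining $\theta$. Thus in all cases $\|\gamma\|_\infty\ge\theta$, which settles the case $\theta\ge e^{-n}$.

Now let $H$ be connected and semisimple. Write $\gamma=h+a$, with $h\in\mathfrak h$ and $0\ne a\in\Gamma_0$. The group $H$ preserves each eigenspace of $a$ in $\mathbb C^n$. It acts there with determinant $1$, since it has no nontrivial characters. As $e^a\in H$, an eigenvalue $i\tau$ of $a$ with multiplicity $k$ satisfies $k\tau\in2\pi\mathbb Z$. Hence $\|a\|_\infty\ge2\pi/n$. The average of $\gamma$ over $\operatorname{Ad}H$ is $a$, so $\|\gamma\|_\infty\ge2\pi/n\ge e^{-n}$. This proves part 2.

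Part 3 follows because $\Pi$ decreases to $\lambda_1\cdots\lambda_r$ as $\varepsilon\to0$.

For part 4, take $U(n)$ with the operator norm, and let $T$ be the diagonal torus. Given small $\varepsilon>0$, the circle
$$H=\{\operatorname{diag}(z,z^q,\dots,z^{q^{n-1}}):|z|=1\}$$
is $\varepsilon/2$-dense in $T$ when the integer $q$ is large enough. By Theorem C,
$$N(G/H,\varepsilon)\le N(G/T,\varepsilon/2)\le(C/\varepsilon)^{n^2-n}.$$
Here $d=n^2-1$ and $c\le D\le\pi$. Therefore
$$\frac{N(G/H,\varepsilon)^{1/d}}{D/\varepsilon}\le C\varepsilon^{1/(n+1)}.$$
For $\varepsilon=\pi e^{-n\omega_n}$ the right side tends to $0$, so (1) fails. ∎
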